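\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\m}{\mathsf m}
\newcommand{\HH}{\mathsf H}
\newcommand{\kk}{\mathsf k}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[Minimax heat kernel reconstruction]{Minimax heat kernel reconstruction in $L^\infty$ from random samples under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how well the heat kernel of an unknown space can be recovered in $L^\infty$ from the distances between $n$ random points, given only a lower bound on the Ricci curvature, a bound $N$ on the dimension and a bound on the diameter. Up to logarithmic factors, the minimax error at time $t$ is $n^{-1/N}t^{-(N+1)/2}$. The space may be collapsed, be singular or have a boundary. The optimal estimator is a power of a bistochastic Gaussian kernel matrix whose vertices carry complex weights. It also recovers the eigenvalues, and the eigenfunctions in $L^\infty$, at the rate $n^{-1/N}$. With the usual equal weights we obtain the rate $n^{-1/(N+1)}$.
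\end{abstract}

\maketitle

\section{Introduction}

Many algorithms in data analysis treat the graph Laplacian (GL) of a point cloud as a substitute for the Laplace-Beltrami operator, and the random walk on the point cloud as a substitute for heat diffusion. This raises two questions. What must be assumed about the underlying space, and how accurate can the substitute be?

Most of the literature concerns a smooth $d$-dimensional manifold with bounded geometry. Pointwise convergence of the GL is studied in \cite{CL}, and spectral convergence in \cite{BN}. Rates in $L^2$ are obtained in \cite{BIK,GGHS,CG,CW1}. In \cite{GLV}, the rate $n^{-2/(d+4)}$ is proved and shown to be minimax in $H^1$, and in \cite{ChD} the minimax rates for eigenvalues and eigenfunctions are found when the manifold is known. In $L^\infty$, eigenvectors are treated on flat tori in \cite{WR}, and on general manifolds in \cite{CGL} with the rate $n^{-1/(d+4)}$. Dunson, Wu and Wu \cite{DWW} reconstruct the heat kernel in $L^\infty$ from a truncated spectral series. Their error bound is no smaller than $n^{-1/(4d+13)}$, and they point out that the optimal rate and bandwidth are unknown. In \cite{CW2}, powers of the transition matrix applied to a fixed bounded function are shown to approximate the heat semigroup in $L^\infty$ at the rate $n^{-2/(d+6)}$; the convergence of the corresponding kernel estimator is left open.

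The constants in these results depend on quantities such as the sectional curvature, the injectivity radius and the reach. The heat kernel itself is controlled by much less, namely a lower bound on the Ricci curvature and upper bounds on the dimension and the diameter \cite{BBG,JLZ}. The closest works in this direction are \cite{In} and \cite{Di}. In \cite{In}, eigenvalues and $L^2$ eigenvectors are estimated under a lower Ricci bound and a lower volume bound, with error $n^{-d/(d+2)^2}$ plus two distortion integrals. In \cite{Di}, the eigenvalues of the GL are compared with those of a nonlocal operator with the same bandwidth on very general spaces. The error is of order $(nv)^{-1/2}$, where $v$ is the least mass of a ball at that bandwidth.

We show that the bounds which control the heat kernel also suffice to learn it, and we find the optimal rate. Theorem \ref{thm:main} gives a pointwise error bound for all pairs of sample points and all times from $\epsilon^2$ to $1$, where $\epsilon$ is the bandwidth. It needs no smoothness, volume lower bound, spectral gap or spectral truncation, and $\epsilon$ may be within a logarithmic factor of the connectivity scale. Theorem \ref{thm:spec} deduces spectral convergence in $L^\infty$. Theorem \ref{thm:minimax} shows that, up to logarithms, no method has a smaller worst-case heat kernel error, in terms of either $n$ or $t$.

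In Section 2 we recall the setting, and in Section 3 we define the estimator and state the theorems. Section 4 collects general facts. The proofs are in Sections 5 and 6, and Section 7 is a discussion. The norms $\|\cdot\|_p$ are taken with respect to the sampling measure, and $\ell:=\log n$.

\section{Background knowledge about heat kernel}

Let $(M,\rho)$ be a compact metric space with more than one point, and let $\m$ be a probability measure with full support. Write $V(x,r):=\m(B(x,r))$. The condition $\RCD(-\kappa,N)$, with $\kappa\ge0$ and $1<N<\infty$, expresses that the Ricci curvature is at least $-\kappa$ and the dimension is at most $N$ \cite{AGS,EKS}. It holds in the following cases, among others.
\begin{enumerate}[(i)]
\item Closed Riemannian manifolds of dimension at most $N$ with $\mathrm{Ric}\geq-\kappa$ and normalized volume, and their compact measured Gromov-Hausdorff limits, collapsed or not.
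\item Convex bodies in $\mathbb R^N$ with the uniform measure and $\kappa=0$.
\item Closed $d$-manifolds with a smooth positive density $\mathsf p$. Here $N=d+1$, and $\kappa$ depends on a lower Ricci bound and on the $C^2$ norm of $\log\mathsf p$.
\end{enumerate}
Let $\Delta$ be the generator of the Dirichlet form $\int|\nabla f|^2d\m$. It is the Laplace-Beltrami operator for the manifolds in (i), the Neumann Laplacian in (ii), and $\Delta_g+\nabla\log\mathsf p\cdot\nabla$ in (iii). Denote the eigenvalues of $-\Delta$ by $0=\lambda_0<\lambda_1\le\cdots$, with orthonormal eigenfunctions $\phi_j$. The heat kernel is
\[
\HH_t(x,y)=\sum_{j\ge0}e^{-\lambda_jt}\phi_j(x)\phi_j(y),
\]
and we also write $\HH_t$ for the operator $e^{t\Delta}$.

The analysis in \cite{DWW,CW2} rests on the short time expansion of $\HH_t$ around a Euclidean Gaussian. No such expansion holds uniformly in our class. Already on the flat torus $S^1\times\delta S^1$, the kernel looks two-dimensional for $t\ll\delta^2$ and one-dimensional for $\delta^2\ll t\ll 1$.

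\section{Graph Laplacian and heat kernel approximation}

\subsection{Graph Laplacian}
The data form a symmetric matrix of observed distances $\tilde\rho_{ij}\geq0$ between points $x_1,\dots,x_n$. Put $\kk_{ij}:=\exp(-\tilde\rho_{ij}^2/4\epsilon^2)$. Given vertex weights $\omega_1,\dots,\omega_n$, consider the normalization
\begin{equation}\label{eq:sink}
u_i\sum_{j=1}^n\kk_{ij}u_j\omega_j=1,\qquad i=1,\dots,n .
\end{equation}
With a solution $u$, define
\[
W_{ij}:=u_i\kk_{ij}u_j,\qquad A:=W\operatorname{diag}(\omega),\qquad L:=\frac{A-I}{\epsilon^2}.
\]
Our estimator at time $t=k\epsilon^2$, $k\in\mathbb N$, is
\[
\widehat\HH_t:=\operatorname{Re}\,(A^{k-1}W)\in\mathbb R^{n\times n}.
\]
For $\omega_i=1/n$, equation \eqref{eq:sink} has a unique positive solution $u^+$, and $L$ is the bistochastic GL of \cite{MC,WR}.

We use more general weights. For an integer $J\ge1$, define $a_1,\dots,a_J\in\mathbb C$ by
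\begin{equation}\label{eq:a}
\prod_{l=1}^J(1+a_lz)=\sum_{p=0}^J\frac{z^p}{p!}.
\end{equation}
Let $b:=\lfloor n/J\rfloor$. Set $\omega_{(s-1)J+l}:=a_l/b$ for $1\le s\le b$ and $1\le l\le J$, and set $\omega_i:=0$ for $i>bJ$. Thus $J=1$ gives equal weights, and $J=2$ gives $a_l=(1\pm\mathrm i)/2$. Among the solutions of \eqref{eq:sink} we select the one that minimizes $\max_i|u_i/u_i^+-1|$. The proof shows that with high probability it exists and is unique; otherwise we put $\widehat\HH_t:=0$. The construction does not use the dimension.

\begin{remark}
The normalization makes the sampling measure stationary for the walk. The Gaussian kernel factorizes over products, which makes it insensitive to collapse. In contrast, the random walk GL with the $0$-$1$ kernel on $S^1\times\delta S^1$ approximates $\Delta/8$ if $\epsilon\ll\delta$, and $\Delta/6$ on the long circle if $\delta\ll\epsilon$.
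\end{remark}

\subsection{Heat kernel reconstruction and spectral convergence}

\begin{assumption}\label{as:space}
$(M,\rho,\m)$ is an $\RCD(-\kappa,N)$ space of diameter at most $D$, and $x_1,\dots,x_n$ are i.i.d.\ with law $\m$. The numbers $d\ge2$ and $v>0$ satisfy $V(x,r)\ge vr^d$ for all $x\in M$ and $\epsilon\le r\le1$.
\end{assumption}

The volume condition always holds with $d=\max(N,2)$ and $v=v(\kappa,N,D)$, by the Bishop-Gromov inequality. A smaller $d$ may be used if the space has a lower dimension at scales above $\epsilon$.

\begin{assumption}\label{as:par}
With a constant $C_*$ provided by Theorem \ref{thm:main}:
\begin{enumerate}
\item $1\le J\le\ell$, $\ \epsilon\le\ell^{-C_*}$ and $\ n\epsilon^d\ge\ell^{C_*}\epsilon^{-1/J}$.
\item $|\tilde\rho_{ij}-\rho(x_i,x_j)|\le\ell^{-C_*}\epsilon^2$ whenever $\min(\tilde\rho_{ij},\rho(x_i,x_j))\le\ell\epsilon$.
\end{enumerate}
\end{assumption}

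The errors in (2) may depend on the sample in any way. For a submanifold of Euclidean space with reach $\tau$, we have $0\le\rho(x,y)-|x-y|\le|x-y|^3/\tau^2$ when $|x-y|\le\tau$ \cite{BLW}. Hence Euclidean distances satisfy (2) as soon as $\tau^2\ge\ell^{C_*+3}\epsilon$.

\begin{theorem}[Heat kernel reconstruction]\label{thm:main}
There are $C_*,C,n_0$, depending only on $\kappa,N,D,d,v$, such that the following holds under Assumptions \ref{as:space} and \ref{as:par} when $n\ge n_0$. With probability at least $1-n^{-2}$, for all $i,j$ and all $t=k\epsilon^2\le1$,
\begin{equation}\label{eq:main}
\big|\widehat\HH_t(i,j)-\HH_t(x_i,x_j)\big|\le\frac{(\log n)^C\,\epsilon}{(\sqrt t+\rho_{ij})\,V(x_i,\sqrt t+\rho_{ij})},\qquad\rho_{ij}:=\rho(x_i,x_j).
\end{equation}
\end{theorem}

In particular, the error is at most $(\log n)^C\epsilon\,t^{-(d+1)/2}$ after increasing $C$, and for $\rho_{ij}\le\sqrt t$ the relative error is at most $(\log n)^C\epsilon/\sqrt t$. Up to logarithms, the smallest admissible bandwidth is
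\[
\epsilon=n^{-1/(d+1/J)}.
\]
This is $n^{-1/(d+1)}$ for the usual bistochastic GL, and $n^{-1/d}$ for $J=\lfloor\log n\rfloor$.

For the next theorem, let $t=k\epsilon^2$ with $k$ the largest odd integer such that $t\le1$. Let $\hat\sigma_0\ge\hat\sigma_1\ge\cdots$ be the eigenvalues of the symmetric matrix $\widehat\HH_t/n$, with eigenvectors $\hat\phi_j$ satisfying $\frac1n\sum_i\hat\phi_j(i)^2=1$. Put $\hat\lambda_j:=-t^{-1}\log\hat\sigma_j$ when $\hat\sigma_j>0$.

\begin{theorem}[Spectral convergence]\label{thm:spec}
In the setting of Theorem \ref{thm:main}, fix $\bar\lambda,\Gamma>0$ and let $n_0$ depend also on them. With probability at least $1-2n^{-2}$, for every $j$ with $\lambda_j\le\bar\lambda$,
\[
|\hat\lambda_j-\lambda_j|\le(\log n)^C\epsilon .
\]
If moreover $|\lambda_i-\lambda_j|\ge\Gamma$ for all $i\neq j$, then for a suitable sign
\[
\max_i|\pm\hat\phi_j(i)-\phi_j(x_i)|\le(\log n)^C\epsilon .
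\]
If $J=1$, the same holds for the $j$-th eigenpair of $-L$.
\end{theorem}

\subsection{The minimax rate}
Define
\[
\mathcal R_n(t):=\inf_{\widehat\HH}\ \sup_{(M,\rho,\m)}\ \mathbb E\max_{i,j}\big|\widehat\HH(i,j)-\HH_t(x_i,x_j)\big| .
\]
The supremum is over $\RCD(-\kappa,N)$ spaces of diameter at most $D$, and the infimum is over measurable functions of the exact distance matrix $(\rho_{ij})$.

\begin{theorem}[Minimax rate]\label{thm:minimax}
Let $N\ge2$ be an integer and $D\ge2$. There are $c,C,n_0$, depending on $\kappa,N,D$, such that for $n\ge n_0$ and $n^{-2/N}(\log n)^4\le t\le1$,
\[
c\,(\log n)^{-2N-1}\,n^{-1/N}t^{-(N+1)/2}\le\mathcal R_n(t)\le(\log n)^{C}\,n^{-1/N}t^{-(N+1)/2}.
\]
The lower bound holds already for convex bodies in $\mathbb R^N$, even if the coordinates of the points are observed.
\end{theorem}

\section{Some generic facts}

From now on, $C,c>0$ depend only on $\kappa,N,D,d,v$, and $n$ is large. They do not depend on $C_*$, which is chosen last. We write $X\lesssim Y$ for $X\le\ell^CY$. A quantity is \emph{negligible} if it is at most $e^{-c\ell^2}$. Note that $\epsilon\ge1/n$, so that $V(x,\epsilon)\geq cn^{-N}$.

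A \emph{test function} is a Lipschitz function $\phi$ with $\Delta\phi\in W^{1,2}$. An example is $\HH_sf$ with $s>0$ and $f$ bounded. The first lemma lists the known results that we use.

\begin{lemma}\label{lem:known}
\begin{enumerate}[(a)]
\item \cite{St,GRS} $M$ is geodesic, and $V(x,\lambda r)\le C\lambda^NV(x,r)$ for $\lambda\ge1$. For every $y$ and almost every $x$ there is a unique geodesic $\gamma^{x,y}:[0,1]\to M$ from $x$ to $y$. The image of $\m$ under $x\mapsto\gamma^{x,y}_s$ is at most $C(1-s)^{-N}\m$.
\item \cite{JLZ,Da} For $0<t\le2$,
\[
\HH_t(x,y)+\sqrt t\,|\nabla_x\HH_t(x,y)|+t\,|\partial_t\HH_t(x,y)|\le\frac{Ce^{-\rho(x,y)^2/5t}}{V(x,\sqrt t)},
\]
and $\HH_t(x,y)\geq c/V(x,\sqrt t)$ if $\rho(x,y)\le\sqrt t$. In particular, $\Lip\HH_tf\le Ct^{-1/2}\|f\|_\infty$ and $\|\Delta\HH_tf\|_\infty\le Ct^{-1}\|f\|_\infty$.
\item \cite{Sa,Gi} A test function has a Hessian in $L^2$. It satisfies $|\nabla|\nabla\phi|^2|\le2|\Hess\phi||\nabla\phi|$ and, in the weak sense,
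\[
\tfrac12\Delta|\nabla\phi|^2\ge|\Hess\phi|^2+\nabla\phi\cdot\nabla\Delta\phi-\kappa|\nabla\phi|^2 .
\]
\item \cite{GT} Let $\phi$ be a test function and $(\mu_s)$ a Wasserstein geodesic whose endpoints have bounded densities. Then $s\mapsto\int\phi\,d\mu_s$ is $C^2$, with derivatives $\int\nabla\phi\cdot\nabla\varphi_s\,d\mu_s$ and $\int\Hess\phi(\nabla\varphi_s,\nabla\varphi_s)\,d\mu_s$. Here $\varphi_s$ is any function such that $(s-s')\varphi_s$ is a Kantorovich potential from $\mu_s$ to $\mu_{s'}$ for some $s'\ne s$.
\end{enumerate}
\end{lemma}

With $\rho_y:=\rho(\cdot,y)$, define the Taylor remainder
\[
R_\phi(x,y):=\phi(y)-\phi(x)+\tfrac12(\nabla\phi\cdot\nabla\rho_y^2)(x).
\]
Clearly $|R_\phi|\le2\rho\Lip\phi$.

\begin{lemma}\label{lem:taylor}
For a test function $\phi$,
\begin{align}
|R_\phi(x,y)|&\le\rho(x,y)^2\int_0^1|\Hess\phi|(\gamma^{x,y}_s)\,ds\quad\text{for almost all }(x,y),\label{eq:taylor}\\
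\int_{B(x,r)}|\Hess\phi|^2d\m&\le CV(x,r)\big(\|\Delta\phi\|_\infty^2+(1+r^{-2})(\Lip\phi)^2\big).\label{eq:hess}
\end{align}
\end{lemma}

\begin{proof}
Fix $y$ and a compact set $E$ of positive measure. Let $\mu_s$ be the image of $\m|_E/\m(E)$ under $x\mapsto\gamma_s^{x,y}$. On $[0,s_0]$ with $s_0<1$, Lemma \ref{lem:known}(d) applies with $\varphi_s=-\rho_y^2/(2(1-s))$, and $|\nabla\varphi_s|(\gamma_s^{x,y})\le\rho(x,y)$. Apply Taylor's formula and let $s_0\to1$. This bounds $|\int_ER_\phi(\cdot,y)d\m|$ by the integral over $E$ of the right side of \eqref{eq:taylor}. Since $E$ is arbitrary, \eqref{eq:taylor} follows.

For \eqref{eq:hess}, take an $r^{-1}$-Lipschitz cutoff $\chi$ equal to $1$ on $B(x,r)$ and vanishing outside $B(x,2r)$. Test Lemma \ref{lem:known}(c) with $\chi^2$, integrate by parts, and absorb the term $2\chi|\nabla\chi||\Hess\phi||\nabla\phi|$.
\end{proof}

Put $r_j:=\epsilon\sqrt j$ and
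\[
\Theta_j(x,y):=\frac{r_j}{(r_j+\rho(x,y))\,V(x,r_j+\rho(x,y))},\qquad\Lambda(x,y):=1+\frac{\rho(x,y)}\epsilon .
\]
The right side of \eqref{eq:main} is $\ell^Ck^{-1/2}\Theta_k(x_i,x_j)$. A complex measure $\nu$ is \emph{dominated} if $|\nu|(B(x,\epsilon))\le C_0V(x,\epsilon)$ for all $x$. The constant $C_0=C_0(\kappa,N,D)$ is fixed in Section \ref{sec:sample}.

\begin{lemma}\label{lem:theta}
Let $\nu$ be dominated.
\begin{enumerate}[(a)]
\item $c\epsilon\le\Theta_j(x,y)\le C\Theta_j(y,x)$ and $\Theta_j(x,z')\le C\Lambda(z,z')^{N+1}\Theta_j(x,z)$. Also $\Theta_j\le\sqrt j\,\Theta_1$, and $\Theta_i\le C\Theta_j$ if $1/4\le i/j\le4$.
\item $\int\Theta_j(x,\cdot)\,d|\nu|\le C$.
\item $\Theta_i(x,z)\Theta_j(y,z)\le C\Theta_{i+j}(x,y)\big(\Theta_i(x,z)+\Theta_j(y,z)\big)$. Consequently, $\int\Theta_i(x,\cdot)\Theta_j(y,\cdot)\,d|\nu|\le C\Theta_{i+j}(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
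Part (a) follows from doubling. By covering, $|\nu|(B(x,r))\le CV(x,r)$ for $r\ge\epsilon$, and summing over dyadic annuli gives (b). For (c), one of $r_i+\rho(x,z)$ and $r_j+\rho(y,z)$ is at least $(r_{i+j}+\rho(x,y))/2$, so the corresponding factor is at most $C\Theta_{i+j}(x,y)$. This is the usual 3P inequality; compare \cite{BJ}.
\end{proof}

\begin{lemma}\label{lem:weights}
The numbers in \eqref{eq:a} satisfy $\sum_la_l=1$, $\sum_la_l^p=0$ for $2\le p\le J$, and $|a_l|\le5/J$.
\end{lemma}

\begin{proof}
Taking logarithms in \eqref{eq:a} gives $\sum_l\log(1+a_lz)=z+O(z^{J+1})$, which determines the power sums. If $|z|\le(J+1)/5$, then
\[
\Big|\sum_{p>J}\frac{z^p}{p!}\Big|\le\frac54\Big(\frac e5\Big)^{J+1}<e^{-(J+1)/5}\le|e^z| .
\]
So none of the zeros $-1/a_l$ lies in this disc.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The proof has three parts. First we compare the population version $P$ of the matrix $A$ with the heat semigroup. Gaussian integration by parts reduces the comparison to an $L^2$ norm of a Hessian, which the Ricci bound controls. Second, we show that any kernel close to the heat kernel has good gradient bounds, and hence depends stably and holomorphically on the measure. Third, we replace $\m$ by the weighted sample, $J$ points at a time. The weights make each replacement unbiased up to order $J$.

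Several ingredients have precedents. Gradients of kernel averages are estimated in \cite{BIK}, the averaging over geodesics is the segment inequality of \cite{CC}, and a telescoping comparison with the heat semigroup is used in \cite{CW2}. The replacement scheme is Lindeberg's, and its sensitivity bounds are in the spirit of \cite{GO}. Bias has been removed by imaginary noise in \cite{Ste}, and by combining subsamples in \cite{Ko}.

\subsection{The population operator and its properties}
Let $\kk_\epsilon(x,y):=e^{-\rho(x,y)^2/4\epsilon^2}$. The map $u\mapsto1/\int\kk_\epsilon(\cdot,y)u(y)\m(dy)$ is a strict contraction in Hilbert's projective metric. Hence there is a unique positive continuous $u_0$ such that
\[
P(x,y):=u_0(x)\kk_\epsilon(x,y)u_0(y)\quad\text{satisfies}\quad\int P(x,y)\,\m(dy)=1 .
\]
We write $P^j$ for the powers of this operator and for their kernels. Let $\Cov_z$ and $\Var_z$ refer to the probability measure $P(z,y)\m(dy)$, and put
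\[
\mathcal E(f):=\int\Var_z(f)\,\m(dz)=\|f\|_2^2-\|Pf\|_2^2 .
\]

\begin{lemma}\label{lem:u0}
We have $c\le u_0(x)^2V(x,\epsilon)\le C$ and $P(x,y)\le CP^2(x,y)$.
\end{lemma}

\begin{proof}
Let $G_a(x,y):=\kk_\epsilon(x,y)^a/\sqrt{V(x,\epsilon)V(y,\epsilon)}$. By doubling, $\int G_a(x,\cdot)d\m\le C_a$ and $\int_{B(x,\epsilon)}G_1(x,\cdot)d\m\ge c$. The function $g:=u_0\sqrt{V(\cdot,\epsilon)}$ satisfies $1/g=G_1g$. With $S:=\sup g$, this gives $1/g\le CS$.

Choose $x$ with $g(x)\ge S/2$. For $z\in B(x,\epsilon)$ we have $\rho_z^2\ge\frac56\rho_x^2-5\epsilon^2$, so $G_1(z,\cdot)\le CG_1(x,\cdot)^{2/3}G_{1/2}(x,\cdot)^{1/3}$. H\"older's inequality gives $1/g(z)\le CS^{-2/3}S^{1/3}$. Therefore $2/S\ge G_1g(x)\ge cS^{1/3}$. So $S\le C$, and then $g\ge c$.

For the second claim, let $z_0$ lie on a geodesic from $x$ to $y$ at distance $\min(\epsilon,\rho(x,y))$ from $x$. For $z\in B(z_0,\epsilon)$ we have $\rho(x,z)\le2\epsilon$ and $\rho(z,y)\le\max(\rho(x,y),\epsilon)$. Thus $P(x,z)P(z,y)\ge cP(x,y)/V(z_0,\epsilon)$. Integrate over this ball.
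\end{proof}

\begin{lemma}\label{lem:stein}
For $f\in C(M)$, we have $\|\nabla Pf\|_2^2\le C\epsilon^{-2}\mathcal E(f)$ and $\|Pf-f\|_2^2\le C\mathcal E(f)$. For every test function $\phi$,
\begin{equation}\label{eq:stein}
\langle\phi,P^2f-f\rangle=2\epsilon^2\langle\Delta\phi,Pf\rangle-\int\Cov_z(R_\phi(z,\cdot),f)\,\m(dz).
\end{equation}
\end{lemma}

\begin{proof}
Differentiate the quotient $Pf=\int\kk_\epsilon u_0f\,d\m/\int\kk_\epsilon u_0\,d\m$ under the integrals, viewed as Bochner integrals in $W^{1,2}$. This gives
\[
2\epsilon^2\nabla Pf(z)=\Cov_z\big(y\mapsto-\tfrac12\nabla\rho_y^2(z),\,f\big).
\]
The first bound follows from Cauchy-Schwarz and $\int P(z,\cdot)\rho_z^2\,d\m\le C\epsilon^2$. Pairing with $\nabla\phi(z)$ gives
\[
2\epsilon^2(\nabla\phi\cdot\nabla Pf)(z)=\Cov_z(\phi,f)-\Cov_z(R_\phi(z,\cdot),f).
\]
Integrate in $z$ and use $\int\Cov_z(\phi,f)\m(dz)=\langle\phi,f-P^2f\rangle$ to get \eqref{eq:stein}. Finally, $\|Pf-f\|_2^2\le\iint P(z,y)(f(y)-f(z))^2\le C\mathcal E(f)$, because $P\le CP^2$.
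\end{proof}

Fix $x\in M$, and write $p_j:=P^j(x,\cdot)$ and $B_j:=B(x,\ell r_j)$ for $1\le j\le\epsilon^{-2}$.

\begin{lemma}\label{lem:apriori}
The function $p_j$ is negligible outside $B_j$. Moreover,
\[
\|p_j\|_\infty\lesssim\frac1{V(x,r_j)},\qquad\mathcal E(p_j)\lesssim\frac1{jV(x,r_j)} .
\]
\end{lemma}

\begin{proof}
The case $j=1$ follows from Lemma \ref{lem:u0}. For the tail we use Davies' method. Let $\psi:=\lambda\rho_x/\epsilon$. By symmetry of $P$, the numerical radius of $e^{-\psi}Pe^\psi$ is at most
\[
\sup_z\int P(z,\cdot)\cosh(\lambda\rho_z/\epsilon)\,d\m\le e^{C\lambda^2}.
\]
By the power inequality for the numerical radius \cite{Pe}, $\|e^{-\psi}P^{j-2}e^\psi\|_{2\to2}\le2e^{Cj\lambda^2}$. Pair this operator with $e^\psi P(x,\cdot)$ and $e^{\psi(y)-\psi}P(\cdot,y)$, whose $L^2$ norms are at most $C\epsilon^{-N/2}e^{C\lambda^2}$. We get $e^{\psi(y)}p_j(y)\le C\epsilon^{-N}e^{Cj\lambda^2}$. Optimizing in $\lambda$ gives $p_j(y)\le C\epsilon^{-N}e^{-c\rho(x,y)^2/r_j^2}$, which proves the first claim.

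For the rest we use Nash's argument. Let $E_j:=\|p_j\|_2^2$. By the spectral theorem, $\mathcal E(p_j)=E_j-E_{j+1}$ is nonincreasing in $j$, so
\begin{equation}\label{eq:convex}
\mathcal E(p_j)\le2E_{\lceil j/2\rceil}/j .
\end{equation}
Let $s:=\tau r_j^2$ with a small constant $\tau$. By Lemma \ref{lem:stein} and \eqref{eq:convex},
\[
\|p_{j+1}-\HH_sp_{j+1}\|_2^2\le s\|\nabla p_{j+1}\|_2^2\le C\tau E_{\lceil j/2\rceil}.
\]
By Jensen's inequality, the tail bound and doubling,
\[
\|\HH_sp_{j+1}\|_2^2\le\int p_{j+1}(z)\HH_{2s}(z,z)\,\m(dz)\le C_\tau\ell^N/V(x,r_j).
\]
For $\tau$ small enough, it follows that
\[
V(x,r_{j+1})E_{j+1}\le\tfrac12V(x,r_{\lceil j/2\rceil})E_{\lceil j/2\rceil}+C\ell^N .
\]
By induction, $E_j\lesssim1/V(x,r_j)$, and \eqref{eq:convex} gives the bound on $\mathcal E(p_j)$. Cauchy-Schwarz gives $P^j(x,y)\lesssim(V(x,r_j)V(y,r_j))^{-1/2}$, which is $\lesssim1/V(x,r_j)$ for $y\in B_j$.
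\end{proof}

\subsection{Convergence of $P^k$ to the heat kernel}

\begin{proposition}\label{prop:bias}
For $1\le k\le\epsilon^{-2}$, we have $|P^k-\HH_{k\epsilon^2}|\lesssim k^{-1/2}\Theta_k$ on $M\times M$.
\end{proposition}

\begin{proof}
\underline{\textbf{Step 1, the remainder.}}
For $g\ge0$ and $s\in[0,1]$, we claim that
\begin{equation}\label{eq:segment}
\iint P(z,y)\rho(z,y)^4g(\gamma_s^{z,y})\,\m(dz)\m(dy)\le C\epsilon^4\int g\,d\m .
\end{equation}
By symmetry we may assume $s\le1/2$. With $z':=\gamma_s^{z,y}$ we have $\rho(z',y)\le\rho(z,y)$, hence
\[
P(z,y)\rho(z,y)^4\le C\epsilon^4e^{-\rho(z',y)^2/8\epsilon^2}/V(y,\epsilon).
\]
For fixed $y$, change variables from $z$ to $z'$ by Lemma \ref{lem:known}(a). Then integrate in $y$. This proves \eqref{eq:segment}.

Let $|f|\le1$ and $\phi_i:=\HH_{i\epsilon^2}f$. For $1\le i\le\epsilon^{-2}$ we have $\Lip\phi_i\le C/r_i$ and $\|\Delta\phi_i\|_\infty\le C/r_i^2$. Consider the last term of \eqref{eq:stein} for the pair $\phi_i,p_j$. Points $z\notin2B_j$ and pairs with $\rho(z,y)>\ell\epsilon$ contribute a negligible amount. All other geodesics stay in $3B_j$. By Cauchy-Schwarz, \eqref{eq:taylor} and \eqref{eq:segment}, their contribution is at most
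\[
C\epsilon^2\Big(\int_{3B_j}|\Hess\phi_i|^2d\m\Big)^{1/2}\mathcal E(p_j)^{1/2}.
\]
Therefore \eqref{eq:hess} and Lemma \ref{lem:apriori} give
\begin{equation}\label{eq:rem}
\Big|\int\Cov_z(R_{\phi_i}(z,\cdot),p_j)\,\m(dz)\Big|\lesssim i^{-1}j^{-1/2}+i^{-1/2}j^{-1}.
\end{equation}

\underline{\textbf{Step 2, a bound in $L^1$.}}
Let $j\ge2$ and $s\le2\epsilon^2$. By Lemma \ref{lem:stein}, both $\|Pp_j-p_j\|_2^2$ and $\|\HH_sp_j-p_j\|_2^2$ are at most $C\mathcal E(p_{j-1})$. These functions are negligible outside $2B_j$, so
\begin{equation}\label{eq:l1}
\|Pp_j-p_j\|_1+\|\HH_sp_j-p_j\|_1\lesssim j^{-1/2}.
\end{equation}
Let $k\ge6$, and let $j_0\in\{2,3\}$ have the parity of $k$. For $j=j_0,j_0+2,\dots,k$ put $I_j:=\langle p_j,\phi_{k-j}\rangle$. Then $I_k=P^kf(x)$. The bounds on $\Lip\phi_i$ and $\Delta\phi_i$ give $|I_{j_0}-\phi_k(x)|\le Ck^{-1/2}$. If $i:=k-j-2\ge1$, then by \eqref{eq:stein}
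\begin{align*}
I_{j+2}-I_j&=\langle\phi_i,P^2p_j-\HH_{2\epsilon^2}p_j\rangle\\
&=\int_0^{2\epsilon^2}\langle\Delta\phi_i,Pp_j-\HH_sp_j\rangle\,ds-\int\Cov_z(R_{\phi_i}(z,\cdot),p_j)\,\m(dz).
\end{align*}
By \eqref{eq:rem} and \eqref{eq:l1}, this is $\lesssim i^{-1}j^{-1/2}+i^{-1/2}j^{-1}$ in absolute value. For $i=0$, \eqref{eq:l1} gives $|I_k-I_{k-2}|\lesssim k^{-1/2}$ directly. Sum over $j$ and take the supremum over $f$. With $e_k:=P^k-\HH_{k\epsilon^2}$ we obtain
\[
\sup_x\|e_k(x,\cdot)\|_1\lesssim k^{-1/2}.
\]
This bound is trivial for $k<6$.

\underline{\textbf{Step 3, the pointwise bound.}}
The case $k=1$ follows from the Gaussian bounds. For $k\ge2$, write $k=i+j$ with $|i-j|\le1$. Then $e_k=e_iP^j+\HH_{i\epsilon^2}e_j$, and all kernels are symmetric. Hence
\[
|e_k(x,y)|\lesssim k^{-1/2}\big(V(y,r_k)^{-1}+V(x,r_k)^{-1}\big).
\]
For $\rho(x,y)\le\ell r_k$, this is $\lesssim k^{-1/2}\Theta_k(x,y)$. Otherwise both $P^k(x,y)$ and $\HH_{k\epsilon^2}(x,y)$ are negligible.
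\end{proof}

\subsection{Perturbation of the measure and the kernel}
We use a small number $\theta>0$ and an integer $K$ with $k_0<K\le\epsilon^{-2}$. Here $k_0\lesssim1$ is an even integer chosen in the proof of Lemma \ref{lem:good}. Neither $k_0$ nor the constants in that lemma depend on $\theta$ or $K$.

\begin{definition}
A pair $(\nu,\kk)$ is \emph{admissible} if $\nu$ is a dominated complex measure and $\kk$ is a continuous symmetric kernel with $|\kk-\kk_\epsilon|\le\theta\Lambda^{-5N-6}$. Suppose that $u\in C(M,\mathbb C)$ satisfies $\operatorname{Re}u>0$ and
\begin{equation}\label{eq:sink2}
u(x)\int\kk(x,y)u(y)\,\nu(dy)=1\qquad\text{for all }x\in M.
\end{equation}
Put $Q(x,y):=u(x)\kk(x,y)u(y)$ and $Tf:=\int Q(\cdot,y)f(y)\nu(dy)$. Define $F_j(\cdot,y):=T^{j-1}Q(\cdot,y)$ and
\[
\mathcal D:=\max_{j\le K}\ \sup_{x,y}\frac{\sqrt j\,|F_j(x,y)-P^j(x,y)|}{\Theta_j(x,y)} .
\]
An admissible pair is \emph{good} if there is such a $u$ with $\mathcal D\le\theta$.
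\end{definition}

The kernels $F_j$ are symmetric, $F_{i+j}(x,y)=\int F_i(x,\cdot)F_j(y,\cdot)\,d\nu$, and $T1=1$. For a good pair, the case $j=1$, $x=y$ and Lemma \ref{lem:u0} give
\begin{equation}\label{eq:u}
|u/u_0-1|\le C\theta,\qquad\text{and hence}\qquad|Q|\Lambda^{3N+5}\le C\Theta_1 .
\end{equation}
Write $\partial\alpha(z,z'):=\alpha(z')-\alpha(z)$. Every symmetric kernel $S$, with $\bar S(z):=\int S(z,\cdot)d\nu$, satisfies
\begin{equation}\label{eq:ibp}
\iint S(z,z')\alpha(z)\beta(z')\,d\nu\,d\nu=\int\bar S\alpha\beta\,d\nu-\frac12\iint S\,\partial\alpha\,\partial\beta\,d\nu\,d\nu .
\end{equation}

\begin{lemma}\label{lem:good}
Let $(\nu,\kk)$ be good.
\begin{enumerate}[(a)]
\item For $j\le K$, we have $|F_j|\lesssim\Theta_j$ and
\[
|F_j(x,z')-F_j(x,z)|\lesssim j^{-1/2}\Lambda(z,z')^{N+2}\Theta_j(x,z).
\]
For $j<K$, we have $|F_{j+1}-F_j|\lesssim j^{-1}\Theta_j$.
\item $I+T$ is invertible on $C(M,\mathbb C)$, and
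\[
|(I+T)^{-1}f(x)|\lesssim|f(x)|+\int\Theta_1(x,\cdot)|f|\,d|\nu| .
\]
\item There is $C_1$ such that any solution $u'$ of \eqref{eq:sink2} on $\operatorname{supp}\nu$ with $|u'/u-1|\le\ell^{-C_1}$ equals $u$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:bias}, $|F_j-\HH_{j\epsilon^2}|\lesssim j^{-1/2}\Theta_j$. The first two bounds in (a) hold for $\HH_{j\epsilon^2}$, by Lemma \ref{lem:known}(b) along a geodesic and Lemma \ref{lem:theta}(a). So they hold for $F_j$. The third is then clear for $j=1$. For $j\ge2$, write $j=i+i'$ with $|i-i'|\le1$. By \eqref{eq:ibp},
\[
F_{j+1}(x,y)-F_j(x,y)=-\frac12\iint Q\,\partial F_i(x,\cdot)\,\partial F_{i'}(y,\cdot)\,d\nu\,d\nu .
\]
Now apply the second bound, \eqref{eq:u} and Lemma \ref{lem:theta}(b),(c).

For (b), let $k_0$ be even and $S:=\frac12T^{k_0}(I-T)$. Then
\[
(I+T)\Big(\sum_{i=0}^{k_0-1}(-T)^i+\tfrac12T^{k_0}\Big)=I-S .
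\]
By (a), the kernel of $S$ with respect to $\nu$ is at most $\ell^Ck_0^{-1}\Theta_{k_0}$ in absolute value. Choose $k_0$ comparable to a large power of $\ell$. By Lemma \ref{lem:theta}, the series $\sum_{p\ge1}S^p$ then converges, with kernel bounded by $\Theta_{k_0}$. Since $\Theta_i\lesssim\Theta_1$ for $i\le2k_0$, (b) follows.

For (c), $g:=u'/u-1$ satisfies $(I+T)g=-g\,Tg$ on $\operatorname{supp}\nu$. So (b) gives $\sup|g|\lesssim(\sup|g|)^2$, with suprema over $\operatorname{supp}\nu$.
\end{proof}

We now fix $\theta:=\ell^{-C_1-1}$. By \eqref{eq:u} and (c), a good pair determines $u$ uniquely. By (b) and the implicit function theorem, $u$ and $F_k$ extend holomorphically to nearby pairs. The next lemma bounds their derivative. For $k\le K$, define
\[
\mathcal I_k(z)=\mathcal I_k^{x,y}(z):=\sum_{j=1}^k\frac{\Theta_j(x,z)+\Theta_j(y,z)}{\sqrt{jk}} .
\]
We have $\|\Theta_j(x,\cdot)\|_1\le C$ and $\|\Theta_j(x,\cdot)\|_\infty\le Cr_j^{-d}$. Since $d\ge2$, it follows that
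\begin{equation}\label{eq:Inorms}
\|\mathcal I_k\|_1\le C,\qquad\|\mathcal I_k\|_2\lesssim k^{-1/2}\epsilon^{-d/2},\qquad\|\mathcal I_k\|_\infty\lesssim k^{-1/2}\epsilon^{-d}.
\end{equation}

\begin{lemma}\label{lem:var}
Let $(\nu,\kk)$ be good. Let a dot denote the derivative in a direction $(\sigma,\dot\kk)$, where $\sigma$ is a complex measure and $\dot\kk$ is continuous and symmetric with $|\dot\kk|\le\delta\Lambda^{-5N-6}$. Then for $k\le K$,
\[
|\dot F_k(x,y)|\lesssim\Theta_k(x,y)\Big(\delta+\int\mathcal I_k^{x,y}\,d|\sigma|\Big).
\]
\end{lemma}

\begin{proof}
Call a term \emph{acceptable} if it obeys this bound. Put
\[
g:=\dot u/u,\qquad q(z):=\int Q(z,\cdot)\,d\sigma,\qquad h(z):=\delta+\int\Theta_1(z,\cdot)\,d|\sigma| .
\]
Differentiating \eqref{eq:sink2} gives
\[
\int\dot Q(z,\cdot)\,d\nu=-q(z),\qquad\dot Q(z,z')=u(z)\dot\kk(z,z')u(z')+Q(z,z')(g(z)+g(z')).
\]
Thus $|(I+T)g|\le Ch$, and Lemma \ref{lem:good}(b) gives $|g|\lesssim h$. Since $h(z')\le C\Lambda(z,z')^{N+1}h(z)$, we get
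\begin{equation}\label{eq:Qdot}
|\dot Q(z,z')|\,\Lambda(z,z')^{2N+4}\lesssim h(z)\Theta_1(z,z').
\end{equation}
By Lemma \ref{lem:theta},
\begin{gather}
\int\mathcal I_kh\,d|\nu|\le C\Big(\delta+\int\mathcal I_k\,d|\sigma|\Big),\qquad\Theta_k(x,\cdot)+\Theta_k(y,\cdot)\le C\mathcal I_k,\label{eq:Ih}\\
\sum_{j=1}^{k-1}\frac{\Theta_j(x,\cdot)\Theta_{k-j}(y,\cdot)}{\sqrt{j(k-j)}}\le C\Theta_k(x,y)\,\mathcal I_k .\label{eq:sum}
\end{gather}

The case $k=1$ is \eqref{eq:Qdot}. Let $k\ge2$, $\alpha_j:=F_j(x,\cdot)$ and $\beta_j:=F_j(y,\cdot)$. By the product rule,
\begin{align*}
\dot F_k(x,y)={}&\sum_{j=1}^{k-1}\int\alpha_j\beta_{k-j}\,d\sigma+\sum_{j=1}^{k-2}\iint\dot Q(z,z')\alpha_j(z)\beta_{k-1-j}(z')\,d\nu\,d\nu\\
&+\int\dot Q(x,\cdot)\beta_{k-1}\,d\nu+\int\dot Q(y,\cdot)\alpha_{k-1}\,d\nu .
\end{align*}
For $k\le3$, each term is acceptable by \eqref{eq:Qdot}, \eqref{eq:Ih} and Lemma \ref{lem:theta}(c). Let $k\ge4$.

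By \eqref{eq:ibp}, the $j$-th double integral equals
\[
-\int T(\alpha_j\beta_{k-1-j})\,d\sigma-\frac12\iint\dot Q\,\partial\alpha_j\,\partial\beta_{k-1-j}\,d\nu\,d\nu .
\]
The sum over $j$ of the second terms is acceptable by Lemma \ref{lem:good}(a) and \eqref{eq:Qdot}--\eqref{eq:sum}. For the first terms we use
\[
T(\alpha\beta)-T\alpha\,T\beta=\int Q\,\partial\alpha\,\partial\beta\,d\nu-\int Q\,\partial\alpha\,d\nu\int Q\,\partial\beta\,d\nu .
\]
By \eqref{eq:u} and \eqref{eq:sum}, replacing $T(\alpha_j\beta_{k-1-j})$ by $T\alpha_j\,T\beta_{k-1-j}=\alpha_{j+1}\beta_{k-j}$ causes an acceptable total error. Next,
\[
\int\dot Q(x,\cdot)\beta_{k-1}\,d\nu=-\beta_{k-1}(x)\int\alpha_1\,d\sigma+\int\dot Q(x,\cdot)\big(\beta_{k-1}-\beta_{k-1}(x)\big)\,d\nu .
\]
The last integral is $\lesssim k^{-1/2}h(x)\Theta_k(x,y)$, which is acceptable. The term with $\dot Q(y,\cdot)$ is treated in the same way.

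What remains is $\int\Psi\,d\sigma$, where
\[
\Psi:=\sum_{j=1}^{k-1}\alpha_j\beta_{k-j}-\sum_{j=1}^{k-2}\alpha_{j+1}\beta_{k-j}-\beta_{k-1}(x)\alpha_1-\alpha_{k-1}(y)\beta_1 .
\]
With $p:=\lfloor k/2\rfloor$, regroup this as
\begin{align*}
\Psi={}&\alpha_1\big(\beta_{k-1}-\beta_{k-1}(x)\big)+\sum_{j=2}^p\alpha_j(\beta_{k-j}-\beta_{k+1-j})-\alpha_{p+1}\beta_{k-p}\\
&+\sum_{j=p+1}^{k-2}(\alpha_j-\alpha_{j+1})\beta_{k-j}+\big(\alpha_{k-1}-\alpha_{k-1}(y)\big)\beta_1 .
\end{align*}
Every difference now falls on a factor whose index is comparable to $k$. By Lemma \ref{lem:good}(a) and \eqref{eq:u}, the first and last terms are $\lesssim k^{-1/2}\Theta_k(x,y)(\Theta_1(x,\cdot)+\Theta_1(y,\cdot))$. The two sums are controlled by Lemma \ref{lem:good}(a) and \eqref{eq:sum}. The middle term is controlled by Lemma \ref{lem:theta}(c) and \eqref{eq:Ih}. Hence $|\Psi|\lesssim\Theta_k(x,y)\mathcal I_k$.
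\end{proof}

\begin{lemma}\label{lem:cont}
There is $C_2$ with the following property. Let $(\nu,\kk)$ be good with $\mathcal D\le\theta/2$, and let $(\sigma,\dot\kk)$ and $\delta$ be as in Lemma \ref{lem:var}. Suppose that $(\nu+\zeta\sigma,\kk+\zeta\dot\kk)$ is admissible for all complex $|\zeta|\le1$, and that
\[
\sqrt k\Big(\delta+\int\mathcal I_k^{x,y}\,d|\sigma|\Big)\le\ell^{-C_2}\qquad\text{for all }k\le K\text{ and }x,y\in M .
\]
Then all these pairs are good, and $F_k$ is holomorphic in $\zeta$.
\end{lemma}

\begin{proof}
Continue the solution along each ray from $\zeta=0$. As long as the pair is good, Lemma \ref{lem:var} keeps $\mathcal D\le3\theta/4$ if $C_2$ is large. Its proof also shows that $\dot u$ stays bounded. So the part of the ray that is reached is closed, and it is open by the implicit function theorem. By uniqueness, the continuations along different rays agree with the local holomorphic solutions.
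\end{proof}

\subsection{Relation between the weighted sample and $P$}\label{sec:sample}

\begin{proposition}\label{prop:sample}
There is $C_3$ such that the following holds. Let $1\le J\le\ell$ and $n\epsilon^d\ge\ell^{C_3}K^{1/(2J)}$. Outside an event of negligible probability, the pair $(\sum_i\omega_i\delta_{x_i},\kk_\epsilon)$ is good with $\mathcal D\le\theta/2$.
\end{proposition}

\begin{proof}
\underline{\textbf{Step 1, replacing one block.}}
For $1\le s\le b$, put
\[
Z_s:=\frac1b\sum_{l=1}^Ja_l\big(\delta_{x_{(s-1)J+l}}-\m\big),\qquad\nu_s:=\m+Z_1+\dots+Z_s .
\]
The $Z_s$ are independent. We have $\nu_0=\m$, for which $\mathcal D=0$, and $\nu_b=\sum_i\omega_i\delta_{x_i}$. By Lemma \ref{lem:weights}, $|a_l|/b\le10/n$.

Chernoff's bound for the balls of radius $2\epsilon$ around an $\epsilon$-net gives $C'=C'(\kappa,N,D)$ such that, outside an event of negligible probability,
\begin{equation}\label{eq:count}
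\#\{i\le sJ:x_i\in B(x,\epsilon)\}\le C'nV(x,\epsilon)\qquad\text{for all }x
\end{equation}
holds for every $s\le b$. Fix $C_0:=12+10C'$. Then \eqref{eq:count} implies $|\nu_s|(B(x,\epsilon))\le(C_0-1)V(x,\epsilon)$. Let $\tau$ be the first $s$ at which either \eqref{eq:count} fails or $(\nu_s,\kk_\epsilon)$ is not good with $\mathcal D\le\theta/2$. Put $\tau:=\infty$ if there is no such $s$.

Let $R:=n\epsilon^d\ell^{-C_4}$ with $C_4$ large, and take $C_3>C_4$, so that $R\ge2$. For every outcome of the block,
\[
R\,|Z_s|(M)\le20RJ/n\le v\epsilon^d,\qquad\sqrt k\,R\int\mathcal I_k\,d|Z_s|\le\ell^{-C_2},
\]
where the second bound uses \eqref{eq:Inorms}. Hence for $s\le\min(\tau,b)$, Lemma \ref{lem:cont} applies at $\nu_{s-1}$ with $\sigma=RZ_s$ and $\dot\kk=0$.

Fix $k,x,y$, and abbreviate $\Theta_k=\Theta_k(x,y)$. Let $f_s(\zeta)$ be the value of $F_k(x,y)$ for the measure $\nu_{s-1}+\zeta Z_s$. This function is holomorphic on $|\zeta|\le R$. By Lemma \ref{lem:var},
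\begin{equation}\label{eq:fprime}
|f_s'(\zeta)|\lesssim\Theta_kY_s,\qquad Y_s:=\int\mathcal I_k\,d|Z_s| .
\end{equation}
By \eqref{eq:Inorms},
\begin{equation}\label{eq:Y}
\mathbb EY_s\le\frac Cb,\qquad\mathbb EY_s^2\lesssim\frac1{bk\,n\epsilon^d},\qquad Y_s\lesssim\frac1{\sqrt k\,n\epsilon^d}.
\end{equation}

\underline{\textbf{Step 2, the bias.}}
Write $f_s(\zeta)=\sum_pc_p\zeta^p$, and let $\mathbb E_s$ denote expectation over the $s$-th block. Expand \eqref{eq:sink2} in powers of $\zeta$. Each coefficient of $u$ is obtained from the previous ones by products, by $T$ and $(I+T)^{-1}$, and by integration of continuous kernels against $Z_s$. By induction,
\[
c_p=\int\Phi_p\,dZ_s^{\otimes p},
\]
where $\Phi_p\in C(M^p,\mathbb C)$ depends only on $\nu_{s-1}$ and $k,x,y$.

For $\varphi\in C(M)$, let $\varkappa_p$ be the cumulants of $\varphi(x_1)$. By independence and Lemma \ref{lem:weights},
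\[
\log\mathbb E\exp\Big(z\int\varphi\,dZ_s\Big)=\sum_{p\ge2}\frac{\varkappa_pz^p}{p!\,b^p}\sum_{l=1}^Ja_l^p=O(z^{J+1})\qquad\text{as }z\to0 .
\]
Thus $\mathbb E(\int\varphi\,dZ_s)^p=0$ for $1\le p\le J$. By polarization and the Stone-Weierstrass theorem, $\mathbb E_sc_p=0$ for these $p$. Cauchy's estimate and \eqref{eq:fprime} give $|c_p|\lesssim\Theta_kY_sR^{1-p}$, uniformly in $p\ge1$. Therefore
\begin{equation}\label{eq:drift}
\big|\mathbb E_s[f_s(1)-f_s(0)]\big|\lesssim\Theta_kR^{-J}/b .
\end{equation}

\underline{\textbf{Step 3, the fluctuation.}}
Let $F_k$ now refer to $\nu_{\min(\tau,b)}$, which is good by Step 1. Then
\[
F_k(x,y)-P^k(x,y)=\sum_{s=1}^b\mathbf 1_{\{s\le\tau\}}\big(f_s(1)-f_s(0)\big).
\]
The event $\{s\le\tau\}$ is determined by the first $s-1$ blocks. Subtract the conditional means, which are bounded by \eqref{eq:drift}. Apply the martingale Bernstein inequality \cite{Fr} to the real and imaginary parts, using \eqref{eq:fprime} and \eqref{eq:Y}. Outside an event of negligible probability,
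\[
|F_k(x,y)-P^k(x,y)|\lesssim\Theta_k\big(R^{-J}+k^{-1/2}(n\epsilon^d)^{-1/2}\big).
\]
By hypothesis, $R^{-J}\le\ell^{C_4-C_3}K^{-1/2}$. So for large $C_3$ the error is at most $\ell^{-1}\theta k^{-1/2}\Theta_k$.

It remains to make this uniform in $x,y$. By \eqref{eq:sink2} and \eqref{eq:u}, the function $u$ is $n^C$-Lipschitz. So are $F_k$ and $P^k$, since $F_k(\cdot,y)=TF_{k-1}(\cdot,y)$ for $k\geq2$. Take a union bound over $k\le K$ and over $x,y$ in a net of mesh $n^{-C''}$, with $C''$ large. This net has polynomially many points. By Lemma \ref{lem:theta}(a), we conclude that $\mathcal D\le\theta/2$ at time $\min(\tau,b)$. If \eqref{eq:count} also holds for all $s$, this forces $\tau>b$.
\end{proof}

\subsection{Completion of the proof}
We apply Proposition \ref{prop:sample} twice: with the given $J$ and $K=\lfloor\epsilon^{-2}\rfloor$, and with equal weights and $K=k_0+1$. Assumption \ref{as:par}(1) allows both if $C_*$ is large.

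Assumption \ref{as:par}(2) gives
\[
|\kk_{ij}-\kk_\epsilon(x_i,x_j)|\le\delta\Lambda(x_i,x_j)^{-5N-6},\qquad\delta:=C\ell^{-C_*}\epsilon .
\]
Indeed, this follows from the mean value theorem if one of the two distances is at most $\ell\epsilon$. Otherwise both kernels are at most $e^{-\ell^2/4}$. The sample points are almost surely distinct. By Tietze's theorem, $(\kk_{ij})$ extends to a continuous symmetric real kernel $\kk$ obeying the same bound. Since $\sqrt K\delta\le C\ell^{-C_*}$, Lemma \ref{lem:cont} with $\sigma=0$ shows that both pairs stay good when $\kk_\epsilon$ is replaced by $\kk$.

For equal weights, the resulting solution is real by uniqueness, hence positive. So it equals $u^+$ on the sample, and $|u_i^+/u_0(x_i)-1|\le C\theta$. For the weights $\omega$, the resulting solution $u$ therefore satisfies $|u(x_i)/u_i^+-1|\le C\theta$. Any solution of \eqref{eq:sink} at least as close to $u^+$ is within relative distance $C\theta$ of $u$. By Lemma \ref{lem:good}(c) it agrees with $u$ where $\omega_i\neq0$, and then everywhere by \eqref{eq:sink}.

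Thus $u$ is the solution selected by the estimator, and $\widehat\HH_{k\epsilon^2}(i,j)=\operatorname{Re}F_k(x_i,x_j)$. The bound $\mathcal D\le\theta$ and Proposition \ref{prop:bias} give \eqref{eq:main}. \qed

\section{Proofs of Theorems \ref{thm:spec} and \ref{thm:minimax}}

\subsection{Proof of Theorem \ref{thm:spec}}
Here $1/2\le t\le1$, and constants may depend on $\bar\lambda,\Gamma$. They are absorbed in one factor $\ell$ by increasing $n_0$. Let $h_i:=\HH_{t/2}(x_i,\cdot)$, so that $\|h_i\|_2\le C$ and $\langle h_i,h_j\rangle=\HH_t(x_i,x_j)$. The operator $\Sigma:=\frac1n\sum_ih_i\otimes h_i$ has mean $\HH_t$. It has the same nonzero eigenvalues as the matrix $(\HH_t(x_i,x_j)/n)$.

As in \cite{RBD}, Hoeffding's inequality for Hilbert-Schmidt operators gives $\|\Sigma-\HH_t\|\le C\sqrt{\ell/n}\le\epsilon$ with probability at least $1-n^{-2}$. Theorem \ref{thm:main} and Weyl's inequality then give $|\hat\sigma_j-e^{-\lambda_jt}|\lesssim\epsilon$ for all $j<n$. This proves the eigenvalue bound, since the number of $\lambda_j\le\bar\lambda$ is at most $e^{\bar\lambda}\operatorname{tr}\HH_1\le C$.

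Let $\phi:=(\phi_j(x_i))_{i\le n}$, whose entries are $e^{\lambda_jt/2}\langle h_i,\phi_j\rangle$. Then
\begin{gather*}
\frac1n\sum_i\phi(i)^2=e^{\lambda_jt}\langle\Sigma\phi_j,\phi_j\rangle=1+O(\epsilon),\\
\frac1n\sum_l\HH_t(x_i,x_l)\phi(l)=e^{\lambda_jt/2}\langle h_i,\Sigma\phi_j\rangle=e^{-\lambda_jt}\phi(i)+O(\epsilon).
\end{gather*}
Hence the residual $n^{-1}\widehat\HH_t\phi-\hat\sigma_j\phi$ has entries $\lesssim\epsilon$ in absolute value. The other eigenvalues of $n^{-1}\widehat\HH_t$ are at distance at least $c$ from $\hat\sigma_j$. Expanding $\phi$ in eigenvectors shows that $e:=\phi\mp\hat\phi_j$ has root mean square $\lesssim\epsilon$ for a suitable sign. Now $\hat\sigma_je$ equals $n^{-1}\widehat\HH_te$ minus the residual, and the entries of $\widehat\HH_t$ are $\lesssim1$. Thus $\max_i|e(i)|\lesssim\epsilon$.

If $J=1$, then $n^{-1}\widehat\HH_t=A^k$ with $k$ odd. So the $j$-th eigenvalue of $-L$ is $(1-e^{-\epsilon^2\hat\lambda_j})/\epsilon^2=\hat\lambda_j+O(\epsilon^2)$, with eigenvector $\hat\phi_j$. \qed

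\subsection{Proof of Theorem \ref{thm:minimax}}
For the upper bound, take $d=N$, $J=\lfloor\ell\rfloor$ and $\epsilon=(e\ell^{C_*}/n)^{1/N}$. If $t\ge\epsilon^2$, use $\widehat\HH_{k\epsilon^2}$ with $k=\lfloor t/\epsilon^2\rfloor$, truncated to $[0,Ct^{-N/2}]$. Theorem \ref{thm:main} and the bound on $\partial_t\HH_t$ give the claim. If $t<\epsilon^2$, the zero estimator suffices.

For the lower bound, we cut the tip off a very flat cone. The tip is unlikely to contain a sample point, but removing it deflects the heat flux nearby. Let $\eta:=1/\ell$ and $r:=n^{-1/N}$, so that $r/\sqrt t\le\eta^2$. Write $x=(x',x_N)\in\mathbb R^N$; in this proof subscripts denote coordinates. Put
\[
\Omega_0:=\{|x|\le1,\ x_N\ge\eta|x'|\},\qquad\Omega_1:=\Omega_0\cap\{x_N\ge\eta r\},\qquad S:=\Omega_0\setminus\Omega_1 .
\]
Let $\m_0,\m_1$ be the uniform probability measures on these convex bodies, with heat kernels $\HH^0,\HH^1$. Note that $S\subset B(0,2r)$ and $\m_0(S)\le C\eta r^N$.

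\underline{\textbf{Step 1, the flux through the tip.}}
With $\beta:=1+4\eta$, define
\[
Y(\xi):=\xi_1(1+2\eta\xi_N),\qquad\psi(x):=|x|^\beta\,Y(x/|x|)\,(1-|x|^2/t)_+^2 .
\]
The function $\psi$ is odd in $x_1$, and $|\psi|\le2\sqrt t$. We check that it is a subsolution on $\Omega_0\cap\{x_1>0\}$.

On the unit sphere, for $\xi_1\geq 0$ and $\xi_N\ge0$,
\[
\Delta_{S^{N-1}}Y=-(N-1)Y-2\eta(N+1)\xi_1\xi_N\ge-(N-1+4\eta N)Y .
\]
Since $\beta(\beta+N-2)\ge N-1+4\eta N$, the function $|x|^\beta Y$ is subharmonic. With $s:=|x|^2/t<1$, it follows that
\[
\Delta\psi\ge t^{-1}|x|^\beta Y\big(8s-4(N+2\beta)(1-s)\big)\ge-Ct^{-1}\psi .
\]
In terms of the latitude $\varphi$, given by $\xi_N=\sin\varphi$, the function $Y$ is a nonnegative multiple of $\cos\varphi+\eta\sin2\varphi$. This is increasing at $\tan\varphi=\eta$. So the outward normal derivative of $\psi$ is nonpositive on the conical boundary. It vanishes on $|x|=1$.

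Let $U_j:=\HH_t^j\psi$ on $\Omega_j$ for $j=0,1$. The heat flow of $\psi$ on $\Omega_0$ is odd in $x_1$. The weak maximum principle on $\Omega_0\cap\{x_1>0\}$ therefore gives $U_0\ge c\psi$ there. Since $r^{4\eta}\ge c$, we get $U_0\ge cx_1$ on the part of $\Omega_0$ where $x_1\geq0$ and $r/2\le|x|\le2r$.

The first component of the outward normal of $S$ is zero on the flat top, and is $\eta x_1/(|x'|\sqrt{1+\eta^2})$ on the cone. It has the same sign as $U_0$. By the divergence theorem,
\begin{equation}\label{eq:flux}
\int_S\partial_1U_0\,dx\ge c\eta r^N .
\end{equation}

\underline{\textbf{Step 2, the two kernels differ.}}
Let $\chi(x):=x_1\chi_0(x/r)$, where $\chi_0$ is a fixed smooth cutoff equal to $1$ on $B(0,2)$ and supported in $B(0,3)$. By the Neumann condition and Lemma \ref{lem:known}(b),
\[
\Big|\int_{\Omega_j}\nabla U_j\cdot\nabla\chi\,dx\Big|=\Big|\int_{\Omega_j}\chi\,\Delta U_j\,dx\Big|\le\frac{Cr^{N+1}}{\sqrt t}\le C\eta^2r^N .
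\]
Subtracting the two integrals and using \eqref{eq:flux}, we get
\[
\Big|\int_{\Omega_1}\nabla(U_0-U_1)\cdot\nabla\chi\,dx\Big|\ge c\eta r^N .
\]
Since $|\nabla\chi|\le C$ and $|\Delta\chi|\le C/r$, Green's formula bounds the left side by $Cr^{N-1}\sup_{\Omega_1}|U_0-U_1|$. So this supremum is at least $c\eta r$.

Replacing $\m_0$ by $\m_1$ in $U_0=\int\HH^0_t(\cdot,y)\psi(y)\m_0(dy)$ changes it by at most $C\eta r^Nt^{(1-N)/2}\le C\eta^3r$. Also $\int|\psi|\,d\m_1\le Ct^{(N+1)/2}$. Hence there are $x^*,y^*\in\Omega_1$ with
\[
|\HH_t^0(x^*,y^*)-\HH_t^1(x^*,y^*)|\ge c\eta r\,t^{-(N+1)/2}.
\]
Both kernels are $Ct^{-(N+1)/2}$-Lipschitz. So, with a smaller $c$, the same bound holds for all points of $\Omega_1$ within distance $c\eta r$ of $x^*$ and of $y^*$, respectively.

\underline{\textbf{Step 3, the two samples cannot be distinguished.}}
Each of these two balls has $\m_1$-measure at least $c\eta^N/n$. Under $\m_1^{\otimes n}$, the first half of the sample meets the first ball and the second half meets the second with probability at least $c\eta^{2N}$. On this event, the losses of any estimator for $\HH^0_t$ and for $\HH^1_t$ add up to at least $c\eta r\,t^{-(N+1)/2}$. Finally,
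\[
\m_0^{\otimes n}\ge(1-\m_0(S))^n\,\m_1^{\otimes n}\ge\tfrac12\m_1^{\otimes n}.
\]
So one of the two risks is at least $c\eta^{2N+1}r\,t^{-(N+1)/2}$. \qed

\section{Discussion}

For the usual bistochastic GL, our bound balances the geometric error $\epsilon$ against a sampling bias of order $1/(n\epsilon^d)$. The complex weights raise this bias to the power $J$ and increase the fluctuation only by logarithmic factors. As a result, a bandwidth within a logarithmic factor of the connectivity scale is minimax optimal. It is suggested in \cite{Di} that debiasing a GL requires smoothness. Here the curvature bound is enough, although our argument does not cover the more general spaces considered there.

Some questions remain. We have not optimized the powers of $\log n$, and we have not tested the estimator numerically. The lower bound concerns the heat kernel and uses spaces with boundary. Faster rates may hold for eigenvalues alone or for closed manifolds, and under bounded geometry the rates in \cite{GLV,CW2} are faster than $n^{-1/d}$ in high dimensions.

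Finally, we recover the heat kernel of the sampling measure. On a manifold this is the Laplace-Beltrami heat kernel when the sampling is uniform, whereas \cite{DWW} also removes a nonuniform density. Such a removal cannot be uniform over our class. A nonconstant density on a circle is a limit of uniform measures on thin tori of varying thickness, and no fixed sample size separates the two. It would be interesting to find the optimal rate for removing the density under a lower volume bound.

\end{document}
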